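\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\Map{\mathrm{Map}}
\def\aut{\mathrm{aut}}
\def\wt{\mathrm{wt}}
\def\h{\mathfrak{h}}
\def\B{B\mathrm{aut}_1}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{55P62, 55R35, 57R67}
\title[Classifying Spaces of Closed Manifolds]{On the Rational Realization of $\pi$-finite Spaces as Classifying Spaces of Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

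\begin{abstract}
In this paper, we prove that every simply-connected space with finite-dimensional rational homotopy is rationally equivalent to the classifying space $\B(M)$ of a closed smooth manifold $M$. The manifold can be chosen to be stably parallelizable, with finite fundamental group and rationally elliptic universal cover. In particular, even-dimensional spheres, projective spaces and all finite products of Eilenberg--MacLane spaces $K(\Q,n)$, $n\geq 2$, occur. Hence the known obstructions to realization by simply-connected $\pi$-finite spaces all disappear once a finite fundamental group is allowed. The proof converts the derivations of an acyclic closure into the invariant derivations of a Sullivan algebra on odd generators with a finite group action, and then applies rational surgery.
\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, Sullivan minimal models, derivations, finite group actions, surgery.}

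\maketitle

\section{Introduction}

Fibrations with a given fibre $X$ are classified by maps into the space $B\aut(X)$, where $\aut(X)$ is the monoid of self-homotopy equivalences of $X$ \cite{May,St}. The universal cover of this space is $\B(X)$, the classifying space of the identity component $\aut_1(X)$. It is simply-connected whatever the fundamental group of $X$ may be, so it always has a rational homotopy type. When $X$ is simply-connected, Sullivan \cite{S} described this type by the derivations of the minimal model of $X$.

The realization problem of Schlessinger asks which rational homotopy types are of the form $\B(X)$; see \cite[p.~519]{FHT} and \cite[Question 1]{LS1}. It has mostly been studied for fibres which are \emph{$\pi$-finite}, meaning that $\bigoplus_{k\geq2}\pi_k(X)\otimes\Q$ is finite-dimensional. The classifying space of a simply-connected $\pi$-finite space is again $\pi$-finite \cite[Prop.~2.2]{LS1}, and one would like to know which $\pi$-finite spaces arise.

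For simply-connected $\pi$-finite fibres, many do not. Lupton and Smith excluded $S^4$ and $\mathbb{C}P^n$ for $n=2,3,4$ \cite{LS1,LS2}, and Bai, Liu and Xie \cite{BLX} obtained further restrictions on spaces with truncated polynomial cohomology. Bai, Liu and Zha excluded all even-dimensional spheres and all products $K(\Q^s,n)\times K(\Q^t,n+1)$ \cite{BLZ1}. They also showed that $K(\Q,n)\times K(\Q,n+2)$ occurs exactly for $n=3,4,6,10,14,\dots$ \cite{BLZ2}. The positive results in these papers concern particular families of small rank. One of them shows that the fundamental group of the fibre matters: $K(\Q,n)\times K(\Q,n+1)$ is realized by a nilpotent $\pi$-finite space which is not simply-connected \cite[Thm.~1]{LS1}.

We show here that a finite fundamental group is enough to remove every obstruction, and that the fibre can then be taken to be a closed manifold.

\begin{theorem}\label{thm1}
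Let $Y$ be a simply-connected $\pi$-finite space. Then there is a closed, connected, stably parallelizable smooth manifold $M$ with finite fundamental group such that
$$\B(M)\simeq_{\Q}Y.$$
Moreover, $M$ can be chosen to be $\pi$-finite, with rational homotopy groups in odd degrees only.
\end{theorem}

\begin{remark}
Some finiteness assumption on $Y$ is necessary, since closed manifolds have only countably many homotopy types. By the results recalled above, a $\pi$-finite $M$ cannot in general be chosen simply-connected; this fails for every $Y=S^{2n}$ \cite[Thm.~1.1]{BLZ1}. We make no claim about the version of Schlessinger's problem in which the fibre must be simply-connected but may have infinite-dimensional rational homotopy.
\end{remark}

Theorem \ref{thm1} is deduced from the following algebraic statement. Here $\Der'$ denotes the Lie algebra of derivations, truncated to positive degrees.

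\begin{theorem}\label{thm2}
Let $Y$ be a simply-connected $\pi$-finite space. Then there are a Sullivan minimal algebra $A$ on finitely many generators, all of odd degree at least $3$, and an action of a finite group $\Gamma$ on $A$, such that $\Der'(A)^{\Gamma}$ is a Lie model for $Y$.
\end{theorem}

Costoya and Viruel \cite{CV} realized every finite group as the group of components of $\aut(X)$ for an elliptic rational space $X$. We obtain a counterpart of their theorem for the identity component.

\begin{corollary}\label{cor}
Every finite-dimensional positively graded Lie algebra over $\Q$ is isomorphic to $\pi_*(\aut_1(M))\otimes\Q$, with the Samelson product, for some closed manifold $M$ with finite fundamental group. For every compact connected Lie group $G$, there is such a manifold with $\B(M)\simeq_\Q BG$.
\end{corollary}

The proof starts from the fact that the self-equivalences of the path fibration of $Y$ over its base form the loop space $\Omega Y$. Algebraically, these are the derivations of the acyclic closure which vanish on the model of $Y$. We impose this vanishing by a system of weights. Next we polarize, which makes all weights square-free at the cost of introducing symmetric groups. Square-free weights have two advantages: the parity of each generator can be changed at will, and a finite group of signs suffices to detect the weights. This gives Theorem \ref{thm2}, and surgery then produces the manifold.

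\subsection*{Convention.} Spaces have the homotopy type of CW complexes, and algebras and homology groups are taken over $\Q$. A map of connected spaces is a \emph{rational equivalence} if it induces isomorphisms on $\pi_1$ and on $\pi_k\otimes\Q$ for $k\geq2$. We write $\N=\{0,1,2,\dots\}$.

\subsection*{Organization.} Section 2 collects the known results that we use. Section 3 contains the algebraic constructions, and Section 4 passes from equivariant Sullivan algebras to manifolds. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in Section 5.

\section{Preliminaries}

We follow \cite{FHT} for rational homotopy theory, and abbreviate commutative differential graded algebra and differential graded Lie algebra to CDGA and DGL.

For a CDGA $(A,d)$, let $\Der_k(A)$ be the space of derivations which lower degrees by $k$; these are said to have degree $k$. With the graded commutator and the differential $[d,-]$, they form a DGL $\Der(A)$. The sub-DGL $\Der'(A)$ consists of all derivations of degree at least $2$ and the cycles of degree $1$. For a sub-CDGA $B\subset A$, we write $\Der_B(A)$ and $\Der'_B(A)$ for the derivations which vanish on $B$. A group acting on $A$ acts on $\Der'(A)$ by conjugation.

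Let $\h=\h_{\geq1}$ be a finite-dimensional DGL. It is a \emph{Lie model} for a simply-connected space $Y$ if its Chevalley--Eilenberg algebra $C^*(\h)$, which is free on the dual $(s\h)^\vee$ of the suspension of $\h$, is a Sullivan model for $Y$. Let $\Omega_\bullet$ be the simplicial CDGA of polynomial forms on simplices, and put
$$\exp_\bullet(\h)=\exp Z_0(\Omega_\bullet\otimes\h),\qquad \langle A\rangle=\Hom_{\rm CDGA}(A,\Omega_\bullet).$$
The first is a simplicial nilpotent group, and the second is the spatial realization of $A$. If $A$ is a simply-connected Sullivan minimal algebra of finite type, then $\langle A\rangle$ is a simply-connected rational space, and $H^*(\langle A\rangle)\cong H(A)$ naturally \cite[\S17]{FHT}. We use Sullivan's model of the classifying space in the following form.

\begin{theorem}[{\cite[\S11]{S}; see \cite[\S3]{Be} and \cite[\S3]{BZ}}]\label{sul}
Let $\h=\h_{\geq1}$ be a finite-dimensional DGL, and let $A$ be a finitely generated simply-connected Sullivan minimal algebra with finite-dimensional cohomology.
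\begin{enumerate}
\item There is a natural isomorphism $\pi_*(\exp_\bullet(\h))\cong H_*(\h)$, and $\h$ is a Lie model for the classifying space of $\exp_\bullet(\h)$.
\item The natural action of $\exp_\bullet(\Der'(A))$ on $\langle A\rangle$ gives a weak equivalence of monoids $\exp_\bullet(\Der'(A))\rightarrow\aut_1(\langle A\rangle)$.
\end{enumerate}
\end{theorem}

Let $B=(\Lambda W,d)$ be a Sullivan minimal algebra with $W=W^{\geq2}$. Its \emph{acyclic closure} is a relative Sullivan algebra $P=(\Lambda W\otimes\Lambda\overline W,d)$ over $B$ such that
\begin{equation}\label{ac}
H(P)=\Q,\qquad \overline W^{k-1}\cong W^k,\qquad d(\overline W)\subset\Lambda^+W\otimes\Lambda\overline W.
\end{equation}
It is a model of the path fibration \cite[\S16]{FHT}.

The next theorem allows us to rationalize spaces of equivariant maps. It is the localization theorem for spaces of sections, applied to the bundle $E\times_\Gamma F\rightarrow E/\Gamma$.

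\begin{theorem}[\cite{Mo}]\label{loc}
Let $\Gamma$ be a finite group, $E$ a finite free $\Gamma$-CW complex, and $F\rightarrow F'$ an equivariant rational equivalence of simply-connected $\Gamma$-spaces. Then $\Map^\Gamma(E,F)\rightarrow\Map^\Gamma(E,F')$ induces an isomorphism on the rationalized homotopy groups in degrees $\geq1$, at every base point.
\end{theorem}

We end with the facts needed from surgery theory. A \emph{framed} manifold is a smooth manifold with a trivialization of its stable normal bundle. By the Pontryagin--Thom construction and Serre's finiteness theorem, framed bordism satisfies $\Omega^{\rm fr}_n(X)\otimes\Q\cong H_n(X)$ for every space $X$.

\begin{theorem}[{\cite[Thms.~1.1 and 5.2]{W}}]\label{wall}
Let $M$ be a closed framed manifold of dimension $n\geq5$, and let $f:M\rightarrow X$ be a map.
\begin{enumerate}
\item For $2j\leq n$, an element of $\pi_{j+1}(f)$ determines a regular homotopy class of immersions $S^j\times D^{n-j}\rightarrow M$. If the class contains an embedding, then surgery on it gives a framed bordism over $X$ whose handle kills the given element. The class contains an embedding whenever $2j<n$.
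\item Let $n=2k$ with $k$ even, and let $M$ be connected with fundamental group $\Gamma$. Elements $x_1,\dots,x_r\in\pi_{k+1}(f)$ are represented by disjoint embeddings if their intersection numbers $\lambda(x_i,x_j)\in\Z\Gamma$ and self-intersection numbers $\mu(x_i)\in\Z\Gamma/\{a-\overline a\}$ vanish. Here $\overline g=g^{-1}$, and $\lambda(x,x)=\mu(x)+\overline{\mu(x)}$.
\end{enumerate}
\end{theorem}

\section{Structural results on weight-preserving derivations}

Throughout this section, $Y$ is a simply-connected $\pi$-finite space, $B=(\Lambda W,d)$ is its minimal model, and $P=(\Lambda W\otimes\Lambda\overline W,d)$ is the acyclic closure of $B$. The DGL
$$\h=\Der'_B(P)$$
is finite-dimensional. It is classical that such derivations compute the homotopy Lie algebra; see \cite[\S10]{Av} for the case of local rings. We need this at the level of models, and include a proof.

\begin{lemma}\label{lm1}
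The DGL $\h$ is a Lie model for $Y$.
\end{lemma}

\begin{proof}
The augmentation $P\rightarrow\Q$ induces a map
$$\Der_B(P)=\Hom(\overline W,P)\longrightarrow\Hom(\overline W,\Q).$$
By (\ref{ac}), it is a chain map when the target has zero differential. Filtering by the degree in $\overline W$ and using $H(P)=\Q$, we see that it is a quasi-isomorphism. The target lies in positive degrees, so the restriction $e:\h\rightarrow\Hom(\overline W,\Q)$ is also a quasi-isomorphism.

Consider the Chevalley--Eilenberg algebra $C=C^*(\h;P)$, whose underlying algebra is $C^*(\h)\otimes P$. Since $\h$ acts trivially on $B$, there are inclusions of CDGAs
$$C^*(\h)\longrightarrow C\longleftarrow B.$$
The first is a quasi-isomorphism, because $\Q\rightarrow P$ is a quasi-isomorphism of $\h$-modules.

The second is a relative Sullivan algebra: adjoin first $(s\h)^\vee$, and then $\overline W$ in order of degree. Its fibre $\Q\otimes_BC$ is a Sullivan algebra on $(s\h)^\vee\oplus\overline W$. With the linear part of the differential, this space of generators is the mapping cone of the dual of $e$, up to a shift, and so is acyclic. Hence the fibre has cohomology $\Q$ \cite[Thm.~14.9]{FHT}. Filtering by the degree in $B$, we find that $B\rightarrow C$ is a quasi-isomorphism. Thus $C^*(\h)$ is a Sullivan model for $Y$.
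\end{proof}

We now present $\h$ in three successive ways, each time as a Lie algebra of derivations which preserve an extra grading.

\begin{definition}
Let $I$ be a finite set. An \emph{$I$-weighted algebra} is a CDGA $R=(\Lambda V,d)$ with a finite set of homogeneous free generators of degrees $\geq0$, together with a nonzero \emph{weight} $\wt(v)\in\N^I$ for each generator $v$. Weights add under multiplication, and $d$ is required to be decomposable and to preserve weights. We denote by $\Der'_{\wt}(R)$ the sub-DGL of $\Der'(R)$ consisting of the weight-preserving derivations.

The algebra is \emph{square-free} if the weight of every generator lies in $\{0,1\}^I$. Such weights are identified with subsets of $I$. A group $\Sigma$ \emph{acts compatibly} on $R$ if it acts on the set $I$ and on the CDGA $R$, and $\sigma\in\Sigma$ carries elements of weight $\omega$ to elements of weight $\sigma\omega$.
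\end{definition}

The first step is a homogenization with respect to two filtrations.

\begin{lemma}\label{lm2}
There is a $\{1,2\}$-weighted algebra $R$ with $\Der'_{\wt}(R)\cong\h$.
\end{lemma}

\begin{proof}
Choose homogeneous bases of $W$ and $\overline W$, and call their elements \emph{letters}. A letter in $W^k$ or in $\overline W^{k-1}$ is said to have \emph{index} $k$. For a letter $v$ of index $k$, put
$$\alpha(v)=\begin{cases}-|v|,&v\in W,\\ \phantom{-}|v|,&v\in\overline W,\end{cases}\qquad\qquad\beta(v)=k!,$$
and extend $\alpha$ and $\beta$ additively to monomials. Say that a monomial $m$ is \emph{allowed for $v$} if $\alpha(m)\leq\alpha(v)$ and $\beta(m)\leq\beta(v)$. The second inequality holds whenever $m$ is a product of at most $k$ letters of index less than $k$. We claim that

\begin{enumerate}
\item[(a)] every monomial of $dv$ is allowed for $v$;
\item[(b)] a monomial of degree less than $|v|$ is allowed for $v$ if and only if $v\in\overline W$.
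\end{enumerate}

Let $v\in W^k$. A monomial $m$ of $dv$ is a product of at most $(k+1)/2$ letters of $W$, each of degree less than $k$, and $\alpha(m)=-k-1$. So $m$ is allowed. On the other hand, if $|m|<k$, then $\alpha(m)\geq-|m|>\alpha(v)$, so $m$ is not allowed.

Let $v\in\overline W^{k-1}$. By (\ref{ac}), a monomial $m$ of $dv$ has degree $k$ and contains a letter of $W$. Hence $\alpha(m)\leq k-4<\alpha(v)$. If $m$ is a single letter, then $\beta(m)=k!$. Otherwise $m$ has at most $k$ letters, those from $W$ having degree at most $k-1$ and those from $\overline W$ having degree at most $k-2$. In both cases $m$ is allowed. Finally, if $|m|\leq k-2$, then $\alpha(m)\leq|m|<\alpha(v)$, and $m$ has fewer than $k$ letters, all of index less than $k$. So $m$ is allowed. This proves (a) and (b).

Let $R=P\otimes\Q[s,t]$ as a graded algebra, where $|s|=|t|=0$, and set
$$\wt(s)=(1,0),\qquad\wt(t)=(1,1),\qquad\wt(v)=\big(\alpha(v)+\beta(v),\,\beta(v)\big).$$
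These are nonzero elements of $\N^2$, since $k!\geq k$. A monomial $ms^it^j$ has the same weight as $v$ if and only if
$$i=\alpha(v)-\alpha(m),\qquad j=\beta(v)-\beta(m).$$
Therefore setting $s=t=1$ identifies the weight-preserving derivations of $R$ which vanish on $s,t$ with those derivations $\theta$ of $P$ for which every monomial of each $\theta(v)$ is allowed for $v$. This identification respects brackets.

By (a), the differential of $P$ lifts to a weight-preserving differential on $R$. The lift is decomposable: linear terms occur in $P$ only in $dv$ for $v\in\overline W$, and there $i>0$. So $R$ is a weighted algebra. A derivation of $R$ of positive degree vanishes on $s$ and $t$ for degree reasons. By (b), the weight-preserving ones correspond exactly to the derivations of $P$ of positive degree which vanish on $W$. Hence $\Der'_{\wt}(R)\cong\h$.
\end{proof}

The second step is the classical polarization of polynomials into multilinear forms, applied to all generators at once.

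\begin{lemma}\label{lm3}
Let $R$ be a $\{1,2\}$-weighted algebra. Then there are a square-free weighted algebra $R^\sharp$ and a finite group $\Sigma$, acting compatibly on $R^\sharp$ by permutations of the generators, such that
$$\Der'_{\wt}(R^\sharp)^\Sigma\cong\Der'_{\wt}(R).$$
\end{lemma}

\begin{proof}
For $i=1,2$, choose a finite set $I_i$ whose cardinality is at least the $i$-th weight of every generator of $R$. Put $I=I_1\sqcup I_2$, and let $\Sigma$ be the product of the symmetric groups of $I_1$ and $I_2$. The \emph{type} of a subset $S\subset I$ is the pair $(\#(S\cap I_1),\#(S\cap I_2))$. The group $\Sigma$ is transitive on the subsets of each type.

Let $R^\sharp$ be the free graded commutative algebra on symbols $v_S$, where $v$ is a generator of $R$ and $S$ has type $\wt(v)$. Put $|v_S|=|v|$, $\wt(v_S)=S$ and $\sigma v_S=v_{\sigma S}$. Let $E=\Q[e_i:i\in I]/(e_i^2)$, concentrated in degree $0$, and write $e_S=\prod_{i\in S}e_i$. Define an algebra map
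$$p:R\longrightarrow R^\sharp\otimes E,\qquad p(v)=\sum_Sv_S\,e_S.$$
For $f\in R$ of weight $\omega$, write $p(f)=\sum_Sf_S\,e_S$, where $S$ runs over the subsets of type $\omega$. Explicitly, for any generators $v^1,\dots,v^r$,
\begin{equation}\label{pol}
(v^1\cdots v^r)_S=\sum v^1_{S_1}\cdots v^r_{S_r},
\end{equation}
where the sum is over the ordered partitions $S=S_1\sqcup\dots\sqcup S_r$ with $S_i$ of type $\wt(v^i)$.

Fix $S$ of type $\omega$, with stabilizer $\Sigma_S$. We claim that $f\mapsto f_S$ is an isomorphism from the weight $\omega$ part of $R$ onto the $\Sigma_S$-invariants in the weight $S$ part of $R^\sharp$. The algebra map $R^\sharp\rightarrow R$ given by $v_T\mapsto v$ sends $f_S$ to a positive multiple of $f$ for every monomial $f$. This gives injectivity. The group $\Sigma_S$ permutes the ordered partitions in (\ref{pol}) transitively. So the average over $\Sigma_S$ of any monomial $v^1_{S_1}\cdots v^r_{S_r}$ of weight $S$ is a multiple of $(v^1\cdots v^r)_S$. This gives surjectivity.

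For a weight-preserving derivation $\theta$ of $R$, of any degree, define a derivation $\theta^\sharp$ of $R^\sharp$ by $\theta^\sharp(v_S)=(\theta v)_S$. To give a $\Sigma$-invariant weight-preserving derivation of $R^\sharp$ is to give, for each $v$, a $\Sigma_S$-invariant value of weight $S$ on one chosen $v_S$. By the claim, $\theta\mapsto\theta^\sharp$ is therefore a bijection onto these derivations.

The identity $(\theta^\sharp\otimes1)p=p\theta$ holds on generators, and hence on all of $R$. Thus $\theta^\sharp(f_S)=(\theta f)_S$, and it follows that $[\theta,\eta]^\sharp=[\theta^\sharp,\eta^\sharp]$. In particular $d^\sharp$ is a differential, and it is decomposable by (\ref{pol}). With this differential on $R^\sharp$, the map $\theta\mapsto\theta^\sharp$ restricts to the required isomorphism.
\end{proof}

The third step removes the generators of even degree. We multiply each generator by suitable exterior variables. No information is lost, because a monomial of square-free weight never involves the same variable twice.

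\begin{lemma}\label{lm4}
Let $R$ be a square-free $I$-weighted algebra, on which a finite group $\Sigma$ acts compatibly by permutations of the generators. Then there is a square-free weighted algebra $A$ with a compatible action of $\Sigma$, such that all generators of $A$ have odd degree and
$$\Der'_{\wt}(A)\cong\Der'_{\wt}(R)$$
as DGLs with an action of $\Sigma$.
\end{lemma}

\begin{proof}
Let $S(u)\subset I$ be the weight of a generator $u$ of $R$. Define a partial order on the generators by
$$u'\prec u\iff S(u')\subsetneq S(u),\ \text{ or }\ S(u')=S(u)\text{ and }|u'|<|u|.$$
By induction along this order, define a set $Z$ of generators by the rule
$$u\in Z\iff|u|+\#\{u'\in Z:u'\prec u\}\text{ is even}.$$
The set $Z$ is $\Sigma$-invariant. Put $Z(u)=\{u'\in Z:u'\prec u\text{ or }u'=u\}$. Then $|u|+\#Z(u)$ is odd for every $u$. If $u'\prec u$, then $Z(u')\subset Z(u)$. If $S(u)$ and $S(u')$ are disjoint, then so are $Z(u)$ and $Z(u')$, because the weights of generators are nonempty.

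Let $\Lambda(z)$ be the exterior algebra on variables $z_u$ of degree $1$, for $u\in Z$. For each generator $u$, let $\zeta_u$ be the product of the $z_{u'}$ with $u'\in Z(u)$, in some fixed order. Let $A$ be the exterior algebra on the $z_u$ and on one further variable $y_u$, of degree $|u|+\#Z(u)$, for each generator $u$ of $R$. We give these variables weights in $\N^{I\sqcup Z}$ by
$$\wt(z_u)=\{u\},\qquad\wt(y_u)=S(u)\sqcup Z(u).$$
Define an algebra map
$$j:A\longrightarrow\Lambda(z)\otimes R,\qquad j(z_u)=z_u,\quad j(y_u)=\zeta_u\otimes u.$$
The group $\Sigma$ acts on the target by permuting the variables. It acts on $A$ by $\sigma z_u=z_{\sigma u}$ and $\sigma y_u=\pm y_{\sigma u}$, with the signs which make $j$ equivariant.

Fix $u$. Let $N_u\subset R$ be the span of the monomials $u_1\cdots u_r$ of weight $S(u)$ such that $Z(u_i)\subset Z(u)$ for all $i$. For such a monomial, the sets $S(u_i)$ are pairwise disjoint, and hence so are the sets $Z(u_i)$. Multiplying $y_{u_1}\cdots y_{u_r}$ by the variables $z_{u'}$ with $u'\in Z(u)\setminus\bigcup_iZ(u_i)$ gives a monomial of $A$ of weight $\wt(y_u)$. Its image under $j$ is $\pm\zeta_u\otimes u_1\cdots u_r$. Every monomial of weight $\wt(y_u)$ arises in this way exactly once, up to sign. Thus
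\begin{equation}\label{iso}
j\text{ maps the weight }\wt(y_u)\text{ part of }A\text{ isomorphically onto }\zeta_u\otimes N_u.
\end{equation}
Moreover, $N_u$ contains every monomial of weight $S(u)$ which is decomposable or has degree less than $|u|$, since all factors of such a monomial precede $u$.

Let $\mathfrak a$ be the space of weight-preserving derivations $\theta$ of $R$ with $\theta(u)\in N_u$ for all $u$. It contains $d$ and all weight-preserving derivations of positive degree. By (\ref{iso}), for each $\theta\in\mathfrak a$ there is a unique weight-preserving derivation $\widehat\theta$ of $A$ which vanishes on the $z_u$ and satisfies
\begin{equation}\label{hat}
j\,\widehat\theta=(1\otimes\theta)\,j.
\end{equation}
Indeed, it suffices to impose (\ref{hat}) on the generators. Again by (\ref{iso}), the map $\theta\mapsto\widehat\theta$ is a $\Sigma$-equivariant bijection from $\mathfrak a$ onto the weight-preserving derivations of $A$ which vanish on the $z_u$. Equation (\ref{hat}) shows that $\mathfrak a$ is closed under brackets and that this bijection preserves them.

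We give $A$ the differential $\widehat d$, which is decomposable because $d$ is. The only monomial of weight $\{u\}$ is $z_u$ itself, so every weight-preserving derivation of positive degree vanishes on the $z_u$. Hence $\theta\mapsto\widehat\theta$ restricts to the required isomorphism.
\end{proof}

\section{From equivariant models to closed manifolds}

Let $A$ be a Sullivan minimal algebra on finitely many generators of odd degree at least $3$, and let a finite group $\Gamma$ act on $A$. Put
$$\widetilde X=\langle A\rangle\times E\Gamma,\qquad X=\widetilde X/\Gamma.$$
Then $\pi_1(X)=\Gamma$, and the universal cover $\widetilde X$ is a rational space with cohomology $H(A)$. Let $n$ be the sum of the degrees of the generators of $A$, which we call its \emph{formal dimension}. The algebra $H(A)$ satisfies Poincar\'e duality in dimension $n$ \cite[Prop.~38.3]{FHT}, and $H^n(A)$ is spanned by the product of all the generators.

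\begin{lemma}\label{lm5}
Let $f:M\rightarrow X$ be a rational equivalence, where $M$ is a finite complex. Then $\Der'(A)^\Gamma$ is a Lie model for $\B(M)$.
\end{lemma}

\begin{proof}
For a $\Gamma$-space $E$, let $\aut_1^\Gamma(E)$ be the identity component of $\Map^\Gamma(E,E)$. We shall connect $G=\exp_\bullet(\Der'(A)^\Gamma)$ to $\aut_1(M)$ by maps of connected monoids which induce isomorphisms on rational homotopy groups. The lemma then follows from Theorem \ref{sul}(1) by taking classifying spaces.

Write $F=\langle A\rangle$. The action of $G$ on $F$ commutes with $\Gamma$, so it gives a map of monoids $G\rightarrow\aut_1^\Gamma(\widetilde X)$. Since $\Map^\Gamma(\widetilde X,E\Gamma)$ is contractible, we have
$$\Map^\Gamma(\widetilde X,\widetilde X)\simeq\Map^\Gamma(F\times E\Gamma,F)=\Map(F,F)^{h\Gamma}.$$
By Theorem \ref{sul}, $\pi_*(\aut_1(F))\cong H_*(\Der'(A))$ equivariantly. This is a finite-dimensional rational vector space, so the higher cohomology of $\Gamma$ with these coefficients vanishes. The homotopy fixed point spectral sequence therefore gives, for $k\geq1$,
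$$\pi_k(\aut_1^\Gamma(\widetilde X))\cong\pi_k(\aut_1(F))^\Gamma\cong H_k(\Der'(A))^\Gamma=H_k(\Der'(A)^\Gamma).$$
By naturality, the map from $\pi_k(G)=H_k(\Der'(A)^\Gamma)$ is the identity under these isomorphisms. So $G\rightarrow\aut_1^\Gamma(\widetilde X)$ is a weak equivalence.

Replacing $X$ by a mapping cylinder, we may assume that $f$ is a cofibration. Let $\widetilde f:\widetilde M\rightarrow\widetilde X$ be the equivariant map of universal covers. The pullback $\mathcal G$ of
$$\Map^\Gamma(\widetilde M,\widetilde M)\xrightarrow{\ \widetilde f_*\ }\Map^\Gamma(\widetilde M,\widetilde X)\xleftarrow{\ \widetilde f^*\ }\Map^\Gamma(\widetilde X,\widetilde X)$$
is the monoid of pairs of equivariant self-maps which commute with $\widetilde f$. For every $\Q\Gamma$-module $L$, we have
$$H^*(X,M;L)=\Hom_\Gamma\big(H_*(\widetilde X,\widetilde M),L\big)=0.$$
By obstruction theory, the fibration $\widetilde f^*$ is a weak equivalence. By Theorem \ref{loc}, $\widetilde f_*$ is an isomorphism on rational homotopy groups. Hence so are both projections
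$$\aut_1^\Gamma(\widetilde M)\longleftarrow\mathcal G_1\longrightarrow\aut_1^\Gamma(\widetilde X)$$
from the identity component $\mathcal G_1$. Finally, passing to quotients gives a map of monoids $\aut_1^\Gamma(\widetilde M)\rightarrow\aut_1(M)$. This is a covering whose fibre is a subgroup of the centre of $\Gamma$, so it too is an isomorphism on rational homotopy groups.
\end{proof}

The next lemma adapts the rational surgery of Sullivan \cite[\S13]{S} and Barge \cite{Ba} to a finite fundamental group. Its hypotheses are chosen so that no surgery obstruction remains.

\begin{lemma}\label{lm6}
Suppose that
\begin{enumerate}
\item $n=2k$, where $k\geq4$ is even, and $H^k(A)=0$;
\item $\Gamma$ acts trivially on $H^n(A)$;
\item every $g\in\Gamma$ has Lefschetz number $0$ on $H(A)$.
\end{enumerate}
Then there is a rational equivalence $M\rightarrow X$ from a closed connected framed manifold of dimension $n$.
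\end{lemma}

\begin{proof}
By (2), $H_n(X)=\Q$. So there is a map $f:M\rightarrow X$ from a closed framed $n$-manifold with $f_*[M]\neq0$. The group $\Omega_n^{\rm fr}(B\Gamma)$ is torsion. After replacing $M$ by several disjoint copies, we may therefore assume that the composite $M\rightarrow X\rightarrow B\Gamma$ bounds. Both properties are preserved by framed surgery over $X$.

By Theorem \ref{wall}(1), finitely many surgeries make $M$ connected and $f$ an isomorphism on $\pi_1$. For $j=1,\dots,k-1$ in turn, we then perform surgery on finitely many elements spanning the finite-dimensional space $\pi_{j+1}(f)\otimes\Q$. This gives $\pi_i(f)\otimes\Q=0$ for $2\leq i\leq k$. Hence $H_i(\widetilde M)\rightarrow H_i(\widetilde X)$ is an isomorphism for $i<k$.

The map $\widetilde f$ is nonzero on $H_n$, so by Poincar\'e duality it is surjective on homology. Comparing Betti numbers, we see that it is also an isomorphism in degrees $i>k$. Put $K=H_k(\widetilde M)$. By (1) and the rational Hurewicz theorem,
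\begin{equation}\label{hur}
\pi_{k+1}(f)\otimes\Q\cong H_{k+1}(\widetilde X,\widetilde M)\cong K.
\end{equation}

Since $M\rightarrow B\Gamma$ bounds, $\widetilde M$ is equivariantly the boundary of a compact oriented $\Gamma$-manifold. The kernel $J$ of the map from $K$ to the homology of this manifold is a $\Gamma$-invariant Lagrangian for the intersection form. Thus $K/J\cong J^\vee$. Rational representations of a finite group are self-dual, so the character of $K$ is twice that of $J$.

An element $g\neq1$ acts on $\widetilde M$ without fixed points, so its Lefschetz number on $\widetilde M$ is zero. By (3), this number equals the trace of $g$ on $K$. Hence the character of $J$ vanishes away from the identity. It is therefore $\dim J^\Gamma$ times the regular character, and $J$ is a free $\Q\Gamma$-module.

By (\ref{hur}), we can choose $x_1,\dots,x_r\in\pi_{k+1}(f)$ whose images form a $\Q\Gamma$-basis of $J$. The coefficients of $\lambda(x_i,x_j)$ are intersection numbers in $\widetilde M$ of elements of $J$, so they vanish. The map $a\mapsto a+\overline a$ from $\Z\Gamma/\{a-\overline a\}$ to $\Z\Gamma$ is injective, so $\mu(x_i)=0$ as well. By Theorem \ref{wall}, we can perform surgery on all the $x_i$ simultaneously. Let $f':M'\rightarrow X$ be the result, and let $T$ be the trace of the surgeries. The fundamental group is unchanged.

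Up to homotopy, $\widetilde T$ is obtained from $\widetilde M$ by attaching $(k+1)$-cells along a $\Q$-basis of $J$, and from $\widetilde M'$ by attaching the dual $k$-cells. Thus $H_k(\widetilde T)=K/J$, and $H_i(\widetilde T)=H_i(\widetilde M)$ for $i<k$. The exact sequence of the pair $(\widetilde T,\widetilde M')$ reads
$$0\rightarrow H_k(\widetilde M')\rightarrow K/J\rightarrow J^\vee\rightarrow H_{k-1}(\widetilde M')\rightarrow H_{k-1}(\widetilde T)\rightarrow0.$$
The map $K/J\rightarrow J^\vee$ is induced by the intersection form, so it is an isomorphism. It follows that $H_i(\widetilde M')\rightarrow H_i(\widetilde X)$ is an isomorphism for $i\leq k$. By Poincar\'e duality, as above, it is an isomorphism for all $i$. Hence $f'$ is a rational equivalence.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Lemmas \ref{lm1}, \ref{lm2}, \ref{lm3} and \ref{lm4} in succession. We obtain a finite set $I$, a square-free $I$-weighted algebra $A$ on generators of odd degree, and a finite group $\Sigma$ acting compatibly on $A$, such that $\Der'_{\wt}(A)^\Sigma$ is a Lie model for $Y$.

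Let $N\geq2$ be an even integer larger than the degree of every generator. For $\omega\in\N^I$, let $|\omega|$ be the sum of its entries. We regrade $A$ by giving an element $x$ of weight $\omega$ the new degree
$$\|x\|=|x|+N|\omega|.$$
Parities are unchanged, and so are the degrees of all weight-preserving derivations, including $d$. The generators now have odd degree at least $3$. Since $d$ is decomposable, $A$ has become a Sullivan minimal algebra, and $\Der'_{\wt}(A)^\Sigma$ is the same DGL as before.

Let $(\varepsilon_i)\in\{\pm1\}^I$ act on elements of weight $\omega$ by the scalar $\prod_i\varepsilon_i^{\omega_i}$. Together with the action of $\Sigma$, this defines an action of the finite group
$$\Gamma=\{\pm1\}^I\rtimes\Sigma$$
on the CDGA $A$. Weight-preserving derivations are invariant under $\{\pm1\}^I$.

Conversely, let $\theta$ be a derivation of positive degree, in the new grading, which is invariant under $\{\pm1\}^I$. Let $x$ be a generator of weight $\omega$, and let $m$ be a monomial of $\theta(x)$. The weight of $m$ is congruent to $\omega$ modulo $2$. Since $\omega\in\{0,1\}^I$, it equals $\omega+2\omega'$ for some $\omega'\in\N^I$. If $\omega'\neq0$, then
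$$\|m\|\geq N|\omega|+2N>N|\omega|+|x|=\|x\|,$$
which is impossible because $\theta$ lowers degrees. So $\theta$ preserves weights. We conclude that $\Der'(A)^\Gamma=\Der'_{\wt}(A)^\Sigma$, which is a Lie model for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $A$ and $\Gamma$ as in Theorem \ref{thm2}, and let $n_0$ be the formal dimension of $A$. We enlarge $A$ and $\Gamma$ so that Lemma \ref{lm6} applies.

Let $\Delta$ be a finite group, acting trivially on $A$. Let $U$ be a finite-dimensional representation of $\Gamma\times\Delta$ with $U^\Delta=0$, placed in a single odd degree $D>\max(n_0,1)$, and put $dU=0$. For degree reasons, a derivation of $A\otimes\Lambda U$ of positive degree sends both $A$ and $U$ into $A$. If it is $\Delta$-invariant, then it vanishes on $U$. Hence
\begin{equation}\label{stab}
\Der'(A\otimes\Lambda U)^{\Gamma\times\Delta}=\Der'(A)^\Gamma.
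\end{equation}
If $n_0$ is even, we apply this once with $\Delta=\{\pm1\}$ and $U$ the sign representation. So we may assume that $n_0$ is odd.

Let $w:\Gamma\rightarrow\{\pm1\}$ be the character by which $\Gamma$ acts on $H^{n_0}(A)$. Let $\Delta=\{\pm1\}^3$, with coordinate characters $a,b,c$, and let $U$ be the sum of the five characters
$$a,\qquad b,\qquad ab,\qquad c,\qquad cw$$
of $\Gamma\times\Delta$. Then $U^\Delta=0$. Place $U$ in a degree $D>n_0$ with $D\equiv-n_0\pmod 4$. We check the hypotheses of Lemma \ref{lm6} for $A\otimes\Lambda U$.

The formal dimension $n=n_0+5D$ is divisible by $4$ and is larger than $8$. The algebra is concentrated in the intervals of degrees $[iD,iD+n_0]$ for $0\leq i\leq5$. Since $2D+n_0<n/2<3D$, condition (1) holds. The group acts on the top class by the character $w\cdot a\cdot b\cdot ab\cdot c\cdot cw=1$, which gives (2). The Lefschetz number of an element $g$ on $\Lambda U$ is $\prod_\chi(1-\chi(g))$, where $\chi$ runs over the five characters. It vanishes because one of $a(g)$, $b(g)$ and $a(g)b(g)$ equals $1$. Lefschetz numbers are multiplicative under tensor products, so (3) holds.

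Lemma \ref{lm6} now gives a closed connected framed manifold $M$ with fundamental group $\Gamma\times\Delta$, whose universal cover has minimal model $A\otimes\Lambda U$. In particular, $M$ is $\pi$-finite with rational homotopy in odd degrees. By Lemma \ref{lm5} and (\ref{stab}), $\Der'(A)^\Gamma$ is a Lie model for $\B(M)$. It is also a Lie model for $Y$, and so $\B(M)\simeq_\Q Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given a finite-dimensional positively graded Lie algebra $L$, apply Theorem \ref{thm1} to $Y=\langle C^*(L)\rangle$. Since $\aut_1(M)$ is the loop space of $\B(M)$, we obtain isomorphisms of graded Lie algebras
$$\pi_*(\aut_1(M))\otimes\Q\cong\pi_*(\Omega Y)\otimes\Q\cong L.$$
For a compact connected Lie group $G$, the space $BG$ is simply-connected and $\pi$-finite, so Theorem \ref{thm1} applies to it directly.
\end{proof}

\begin{remark}
The fundamental group and the dimension of $M$ produced by this construction are very large, and we have not tried to reduce them. We do not know whether a single finite group can serve as $\pi_1(M)$ for all $Y$.
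\end{remark}

\end{document}
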